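\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gri}{\mathcal{O}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ee}{\varepsilon}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
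\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Branch points of representation zeta functions]{Branch points and the natural boundary of representation zeta functions of groups of type $\mathsf{A}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the representation zeta function of an arithmetic group of type $\mathsf{A}_2$ with the Congruence Subgroup Property can be continued, over number fields and over function fields of characteristic greater than $3$. For $\SL_3(\Z)$ it is meromorphic in $\Re s>1/2$ with poles only at $1$ and $2/3$, it has a branch point at $1/2$, and it continues as a multivalued function up to the natural boundary $\Re s=1/8$. This corrects and extends a theorem of Blomer and Voll, which asserts a pole at $4/5$ and a natural boundary at $\Re s=5/8$.
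\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler products: branch points and natural boundaries}
The standard way to continue an Euler product is to compare its logarithm with a combination of the sums $\sum_p p^{i-js}$. Each of these has singularities coming from the pole and the zeros of the Riemann zeta function. If infinitely many sums are needed, their singularities tend to pile up along a vertical line. This mechanism goes back to Landau and Walfisz \cite{LW}, Estermann \cite{Es} and Dahlquist \cite{Da}; see \cite[Ch.~5]{dSW} and \cite{Al} for later developments. The usual difficulty is to exclude cancellation among the singularities.

When the Euler factors involve quantities such as $(p-1)^{-s}$, the coefficients in this comparison depend on $s$, and one meets branch points instead of zeros and poles. There are then two things to determine: the largest half-plane of meromorphy, and the natural boundary of the multivalued continuation. We do both for a family of Euler products from group theory.

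\subsection{Euler products from arithmetic groups}
Write $r_n(\Gamma)$ for the number of isomorphism classes of irreducible complex representations of dimension $n$ of a group $\Gamma$, and put
\[
\zeta_\Gamma(s)=\sum_{n\ge1}r_n(\Gamma)n^{-s}.
\]
Representations of profinite groups are taken to be continuous, and those of algebraic groups to be rational.

Let $k$ be a global field. We put $d=[k:\Q]$ if $k$ is a number field, and $d=0$ if $k$ is a function field, whose field of constants we then denote by $\mathbb{F}_\qq$. Let $S$ be a finite non-empty set of places containing the Archimedean ones, let $\Gri_S$ be the ring of $S$-integers, and let $\zeta_k^S$ be the zeta function of $k$ with the factors in $S$ removed. Let $\bH$ be a simply connected, absolutely almost simple $k$-group. By an \emph{arithmetic group} we mean an infinite subgroup $\Gamma\le\bH(k)$ commensurable with $\bH(\Gri_S)$. It has the \emph{Congruence Subgroup Property} (CSP) if the map from its profinite completion $\widehat\Gamma$ to its congruence completion has finite kernel, and the \emph{strong} CSP if this kernel is trivial. Larsen and Lubotzky \cite{LL} showed that in the latter case $\zeta_{\bH(\Gri_S)}$ is an Euler product.

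\subsection{Groups of type $\mathsf{A}_2$}
Let $\bH$ be of type $\mathsf{A}_2$. Avni, Klopsch, Onn and Voll \cite{AKOV} computed almost all Euler factors over number fields. Under the strong CSP they continued $\zeta_{\bH(\Gri_S)}$ to $\Re s>5/6$, with a double pole at $s=1$. Onn, Prasad and Singla \cite{OPS} extended the local formulae to characteristic greater than $3$. Blomer and Voll \cite[Thm.~1.1]{BV} then stated that, under the strong CSP, there is a pole of order $5$ or $9$ at $s=4/5$ and a natural boundary at $\Re s=5/8$.

Neither of these two features is present. Both come from one term that was incorrectly transcribed from \cite{AKOV}; see Remark~\ref{rem:error}. With the correct local factors there is far more cancellation, and the outcome is as follows.

Let $\chi$ be the trivial character if $\bH$ is an inner form, and otherwise the character of the quadratic extension $K/k$ over which $\bH$ becomes inner. Let $\Theta$ be the supremum of the real parts of the zeros and poles of $L(s,\chi)$, and put
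\[
\sigma_0=\max(1/3,\Theta/2),\qquad \nu=d+1-|S|-\ord_{s=1/3}\zeta_k(s).
\]

\begin{theorem}\label{thm1}
Let $\Gamma$ be an arithmetic group of type $\mathsf{A}_2$ with the CSP, over a global field $k$ of characteristic $0$ or greater than $3$.
\begin{enumerate}
\item[(a)] There is a function $H$, holomorphic in $\Re s>1/2$ and positive on $[2/3,\infty)$, such that
\[
\zeta_\Gamma(s)=\zeta_{\SL_3(\C)}(s)^d\,\zeta_k^S(2s-1)\,\zeta_k^S(3s-2)\,H(s).
\]
In particular $\zeta_\Gamma$ is meromorphic in $\Re s>1/2$, with a double pole at $s=1$. If $k$ is a number field, the only other pole in this half-plane is one of order $\nu$ at $s=2/3$, present if and only if $\nu>0$. If $k$ is a function field, all poles in this half-plane lie in $1+\frac{2\pi i}{\log\qq}(\frac12\Z\cup\frac13\Z)$.
\item[(b)] The largest half-plane to which $\zeta_\Gamma$ continues meromorphically is $\Re s>\sigma_0$. If $\bH$ is an inner form, then $\sigma_0=1/2$ and $s=1/2$ is a branch point.
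\item[(c)] There is a closed discrete subset $\mathcal B$ of the half-plane $\Re s>1/8$ such that $\zeta_\Gamma$ continues meromorphically along every path in this half-plane avoiding $\mathcal B$. Every point of the line $\Re s=1/8$ is a limit of points at which every branch has a branch point of infinite order. Thus this line is a natural boundary for every branch.
\end{enumerate}
\end{theorem}

\begin{rem}\
\begin{enumerate}
\item For $\SL_3(\Z)$ we have $\nu=1$ and $\sigma_0=1/2$. For an outer form over a function field with $K/k$ geometric, Weil's theorem gives $\sigma_0=1/3$. For an outer form over a number field, $\sigma_0=1/3$ if and only if $L(s,\chi)\neq0$ in $\Re s>2/3$. Part (c) needs no information of this kind.
\item The constant $1/8$ comes from a single term $s^2(3^{2+s}-1)q^{1-8s}$ in the Euler factors. It occurs precisely at the places where the finite group $\bH(\mathbb{F}_q)$ has non-trivial centre.
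\item The congruence kernel need not be trivial, and $\Gamma$ need not be of the form $\bH(\Gri_S)$. For example, $\SL_3(\Z[i])$ and all subgroups of finite index in $\SL_3(\Z)$ are covered. We have no result for function fields of characteristic $2$ or $3$.
\end{enumerate}
\end{rem}

Theorem~\ref{thm1} is proved in Section~\ref{sec:proof}. As in \cite{BV}, we start from a Taylor expansion of the generic Euler factors, which we have to carry to the fourth order. For the natural boundary we use that the exponent of each singularity is a polynomial in the algebraically independent functions $s$ and $3^s$. This rules out cancellation, for number fields and function fields at once. The finitely many remaining factors need a separate argument. In characteristic $0$ they are known to be rational \cite{JZ,SZ}, but we have to locate their poles, and in positive characteristic those results do not apply. We find a denominator for them in Proposition~\ref{prop:exc}.

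The next result replaces \cite[Thm.~1.3]{BV} for number fields. Its error term is optimal as far as powers are concerned, although $\zeta_\Gamma$ has no singularity in $1/2<\Re s<2/3$.

\begin{theorem}\label{thm2}
Let $\Gamma$ be as in Theorem~\ref{thm1}, with $k$ a number field. There are real polynomials $P$ of degree $1$ and $Q$ of degree $\nu-1$ (with $Q=0$ if $\nu\le0$) and a constant $c>0$ such that, as $N\to\infty$,
\begin{multline*}
\sum_{n\ge1}r_n(\Gamma)e^{-n/N}=NP(\log N)+N^{2/3}Q(\log N)\\
+O\Big(N^{2/3}\exp\Big(-\frac{c\log N}{\log\log N}\Big)\Big).
\end{multline*}
The error term is not $O(N^\theta)$ for any $\theta<2/3$.
\end{theorem}

\subsection{Groups of type $\mathsf{A}_1$}
In type $\mathsf{A}_1$, Blomer and Voll \cite[Thm.~1.6]{BV} continue the zeta function to $\Re s>1$ and find a branch point at $s=1$. Our method also gives the natural boundary here.

\begin{theorem}\label{thm3}
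Suppose that all places outside $S$ have odd residue characteristic and that $\Gamma=\SL_2(\Gri_S)$ has the strong CSP. Then Theorem~\ref{thm1}(c) holds for $\zeta_\Gamma$ with $0$ in place of $1/8$.
\end{theorem}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof}

\subsection{Preliminaries}\label{prelim}
We write $\sigma=\Re s$, and $q=q_v$ for the residue cardinality at a place $v\notin S$.

The CSP implies that a representation of $\Gamma$ agrees on a subgroup of finite index with a rational representation of $\SL_3(\C)^d$ \cite[Thm.~7.2]{Ra}. By Zariski density, each irreducible representation is then uniquely the tensor product of a rational one and one with finite image. Hence
\[
\zeta_\Gamma=\zeta_{\SL_3(\C)}^d\,\zeta_{\widehat\Gamma};
\]
see \cite[\S3]{LL}. The function $\zeta_{\SL_3(\C)}(s)=\sum_{m,n\geq1}(mn(m+n)/2)^{-s}$ is meromorphic in $\C$ \cite{Ro}. Comparison with an area shows that $mn(m+n)\le N$ has $cN^{2/3}+O(N^{1/2})$ solutions, for some $c>0$. So its only pole in $\sigma>1/2$ is a simple one at $2/3$, and it has polynomial growth in $\sigma\ge0.6$.

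By strong approximation, the congruence completion of $\Gamma$ is a compact open subgroup of the restricted product of the groups $\bH(k_v)$, $v\notin S$. Let $G_v$ be its projection to $\bH(k_v)$. Choose an open normal subgroup of $\widehat\Gamma$ meeting the congruence kernel trivially. After shrinking it, we may identify it with $\prod_{v\in\Sigma}N_v\times\prod_{v\notin S\cup\Sigma}G_v$. Here $\Sigma$ is a finite set of places outside $S$, and $N_v$ is open and normal in $G_v$. Each factor is normal in $\widehat\Gamma$, and we obtain
\[
\widehat\Gamma=\Delta\times\prod_{v\notin S\cup\Sigma}G_v,
\]
where $\Delta$ is the preimage of $\prod_{v\in\Sigma}G_v$ and contains $\prod_{v\in\Sigma}N_v$ as an open normal subgroup.

We call the places outside $S\cup\Sigma$ \emph{generic}. Enlarging $\Sigma$, we may assume that each generic $v$ has residue characteristic greater than $3$ and is unramified for $\chi$, and that $G_v$ is $\SL_3(\Gri_v)$ or $\SU_3(\Gri_v)$ according as $\ee=\chi(v)$ is $1$ or $-1$. With $\psi$ the character of $k(\sqrt{-3})/k$, put
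\[
\iota=\gcd(q-\ee,3)=2+\chi\psi(v).
\]
The following is proved in Section~\ref{sec:exc}.

\begin{prop}\label{prop:exc}
There is a Dirichlet polynomial $D$ with $D(2/3)>0$ such that, for $\sigma>2/3$,
\[
\zeta_\Delta(s)=D(s)\prod_{v\in\Sigma}(1-q_v^{2-4s})^{-1}(1-q_v^{2-3s})^{-1}.
\]
\end{prop}

\subsection{Generic Euler factors}
Let $v$ be generic. Put
\begin{gather*}
x=q^{-1},\quad y=\ee x,\quad t=q^{-s},\quad a=q^{1-2s},\quad b=q^{2-3s},\\
\kappa=\iota^{2+s},\quad \xi=\kappa-1,
\end{gather*}
and
\begin{align*}
u_0&=(1+y+y^2)^{-s},& u_3&=((1-y)(1-y^2))^{-s},\\
u_1&=u_0(1+y)^{-s},& u_4&=u_0(1-y^2)^{-s},\\
u_2&=u_0(1-y)^{-s},& u_5&=((1-y^2)(1-y^3))^{-s}.
\end{align*}
The function $\zeta_{G_v}$ is given by \cite[Cor.~D]{AKOV}, which holds in every residue characteristic greater than $3$ by \cite[Thm.~C]{OPS}. After extracting powers of $q$ from each summand, that formula reads
\begin{equation}\label{local}
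\zeta_{G_v}(s)=1+A_0a+B_0b+\frac{A_1a^2+C_0ab}{1-a}+\frac{B_1b^2}{1-b}+\frac{C_1ab^2}{(1-a)(1-b)},
\end{equation}
where
\begin{align*}
A_0={}&x(1+y)^{-s}+(1-x-y)u_0,\\
B_0={}&\tfrac16\big((1-y)(1-3x-y)+2\kappa x^2\big)u_1+\tfrac12(1-x-x^2+xy)u_2\\
&+\tfrac13(1+y-2x^2+2\kappa x^2)u_3+x(1-x-y)u_0+x^2,\\
A_1={}&(1-y)\big((1-x)u_0+xu_4\big),\\
C_0={}&(1-x)(1-y)u_0\big(x+\tfrac{1-2x}2(1+x)^{-s}+\tfrac12(1-x)^{-s}+x(1-x^2)^{-s}\big)\\
&+\kappa x^2(1+y)u_5,\\
B_1={}&\tfrac16(1-x)(1-2x)(1-y)^2u_1+\tfrac12(1-x)(1-y^2)u_2\\
&+\tfrac13(1-y^2)(1+y+y^2)u_3+x(1-x)(1-y)u_4+\kappa x^2u_5,\\
C_1={}&(1-x)(1-y)\big(\tfrac{1-x}2((1-y)u_1+(1+y)u_2)+2xu_4\big)+\kappa x^2(1+y)u_5.
\end{align*}
The first three terms of \eqref{local} form the zeta function of $\bH(\mathbb{F}_q)$. The fourth collects the first two summands of the function $\psi_{\ee,q}$ of \cite{AKOV}, and the last two collect its other six summands.

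\begin{rem}\label{rem:error}
The second summand of $\psi_{\ee,q}$ in \cite[Cor.~D]{AKOV} has the factor
\[
(q-\ee)+(q+\ee)\iota^2((q-\ee)/\iota)^{-s}+(q-1)(q-\ee)q^{-s}.
\]
In \cite[(2.4)]{BV} its last term appears as $\iota^2(q-1)(q^2-1)q^{-s}$. It is easy to see which version is right. This factor is the zeta function of the centraliser of a minimal nilpotent element in $\bH(\mathbb{F}_q)$, a group of order $q^3(q-\ee)$. The displayed expression takes exactly this value at $s=-2$, while the other version exceeds it. The altered term is the source of the main term $\iota^2(q^{3-5s}-q^{5-8s})$ in \cite[(2.6)]{BV}, and hence of the numbers $4/5$ and $5/8$.
\end{rem}

Define the entire function $\E_v(s)=(1-a)(1-b)\zeta_{G_v}(s)$. By \eqref{local},
\begin{equation}\label{E}
\begin{split}
\E_v={}&1+(A_0-1)a+(B_0-1)b+(1-A_0-B_0+C_0)ab\\
&+(A_1-A_0)a^2(1-b)+(B_1-B_0)b^2(1-a)+(C_1-C_0)ab^2 .
\end{split}
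\end{equation}

\begin{lemma}\label{lem:E}
Locally uniformly in $\sigma>0$ we have
\[
\E_v(s)=1+c_2t^2+c_3t^3+c_5t^5-s^2\xi\,t^6+s^2\xi\,qt^8+O(q^{-1-2\sigma}+q^{-8\sigma}).
\]
Here $c_2=-\ee(1+s)$ and $c_3=\xi+\frac12(s^2+3s)$, and $c_5$ is a polynomial in $s$ and $\xi$, depending only on $\ee$, of degree at most one in $\xi$.
\end{lemma}

\begin{proof}
We regard the coefficients as power series in $x$, with parameters $s$ and $\kappa$, and use $y^2=x^2$ throughout. Modulo $y^3$ we have
\begin{align*}
u_0&\equiv1-sy+\tfrac{s^2-s}2y^2,& u_1&\equiv1-2sy+2s^2y^2,& u_2&\equiv1,\\
u_3&\equiv1+sy+\tfrac{s^2+3s}2y^2,& u_4&\equiv1-sy+\tfrac{s^2+s}2y^2,& u_5&\equiv1+sy^2.
\end{align*}
The long bracket in $C_0$ is $1+x+\frac12(s^2+3s)x^2+O(x^3)$. Substitution gives
\begin{gather*}
A_0=(1-y)u_0+O(x^3),\qquad B_0=1+c_3x^2+O(x^3),\\
C_0=(1-y)u_0+c_3x^2+O(x^3),
\end{gather*}
and therefore
\begin{equation}\label{low}
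\begin{gathered}
A_0-1=c_2x+O(x^2),\qquad B_0-1=c_3x^2+O(x^3),\\
1-A_0-B_0+C_0=c_5x^3+O(x^4),
\end{gathered}
\end{equation}
where the last formula defines $c_5$. Next put
\[
\phi(x)=\tfrac12x^2\big((1+x)^{-s}-(1-x)^{-s}\big)+x\big((1-x^2)^{-s}-1\big).
\]
This function is odd and its cubic terms cancel, so $\phi(x)=O(x^5)$. Note also that $\phi(x)=\ee\phi(y)$. Comparing coefficients, we find the exact identities
\begin{equation}\label{exact}
\begin{split}
A_0-A_1={}&xu_0\Big(\Big(1-\frac{y^2}{1+y+y^2}\Big)^{-s}-1-(1-y)\big((1-y^2)^{-s}-1\big)\Big),\\
C_1-C_0={}&(1-x)(1-y)u_0\phi(x),\\
B_1-B_0={}&(1-y)u_0\phi(x)+\kappa x^2\big(u_5-\tfrac13u_1-\tfrac23u_3\big)\\
&+x^2\big(\tfrac13(1-y)^2u_1+\tfrac13(2-y-y^2)u_3+u_0-(1-y)u_4-1\big).
\end{split}
\end{equation}
In the first line we subtract two expressions that are both $s(y^2-y^3)+O(y^4)$. The two brackets in $B_1-B_0$ are $-s^2y^2+O(y^3)$ and $s^2y^2+O(y^3)$, respectively. Hence
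\begin{equation}\label{high}
\begin{gathered}
A_1-A_0=O(x^5),\qquad C_1-C_0=O(x^5),\\
B_1-B_0=-s^2\xi x^4+O(x^5).
\end{gathered}
\end{equation}
Insert \eqref{low} and \eqref{high} into \eqref{E}, with $a=qt^2$ and $b=q^2t^3$.
\end{proof}

\subsection{The analytic continuation}\label{sec:cont}
Section~\ref{prelim} gives the factorisation in Theorem~\ref{thm1}(a) with
\begin{equation}\label{H}
H(s)=D(s)\prod_{v\in\Sigma}(1+q_v^{1-2s})^{-1}\prod_{v\text{ generic}}\E_v(s).
\end{equation}
By Lemma~\ref{lem:E}, the last product converges absolutely and locally uniformly in $\sigma>1/2$. Each $\E_v$ is positive for real $s>2/3$, and $\E_v(2/3)=(1-a)B_1+aC_1>0$. So $H$ has the stated properties.

Over a number field, $\zeta_k^S$ has a simple pole at $1$, no other pole, and a zero of order $|S|-1$ at $0$. Over a function field its poles lie in $1+\frac{2\pi i}{\log\qq}\Z$, because $S$ is non-empty. This proves part (a).

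To go further, put $U=qt^8$ and $Z=c_2t^2+c_3t^3+c_5t^5-s^2\xi t^6$. Consider the formal expansion in the independent variables $U$ and $t$,
\[
\log(1+s^2\xi U+Z)=\sum_{i\ge0}\sum_{j=0}^7\gamma_{ij}U^it^j+O(t^8).
\]
Since $Z=O(t^2)$, only $Z$, $Z^2$ and $Z^3$ contribute. Thus $\gamma_{ij}$ is a polynomial in $s$ and $\xi$ of degree at most $i+2$ in $\xi$. We have $\gamma_{00}=\gamma_{i1}=0$ and
\begin{equation}\label{gamma}
\begin{aligned}
\gamma_{i0}&=-\tfrac1i(-s^2\xi)^i\quad(i\ge1),&\gamma_{i2}&=(-s^2\xi)^ic_2,\\
\gamma_{i3}&=(-s^2\xi)^ic_3,&\gamma_{i4}&=-\tfrac{i+1}2(-s^2\xi)^i(1+s)^2.
\end{aligned}
\end{equation}
We write $\gamma_{ij}^{\ee,\iota}(s)$ for the resulting entire functions of $s$. Note that $U^it^j=q^{-w_{ij}(s)}$ with
\[
w_{ij}(s)=i(8s-1)+js.
\]

Let $P_{\ee,\iota}(w)=\sum q_v^{-w}$, summed over the generic places with the given values of $\ee$ and $\iota$. It is a linear combination of the sums
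\begin{equation}\label{moebius}
\sum_{v\text{ generic}}\omega(v)q_v^{-w}=\sum_{l\ge1}\frac{\mu(l)}l\log L^{S\cup\Sigma}(lw,\omega^l),\qquad\omega\in\{1,\chi,\psi,\chi\psi\}.
\end{equation}
Hence $P'_{\ee,\iota}$ is meromorphic in $\Re w>0$ with at most simple poles, and holomorphic in $\Re w>1$. Let $R_{\ee,\iota}(w)$ be its residue at $w$, which is zero at regular points.

Let $\Omega$ be a bounded convex domain that meets $\sigma>1$ and has its closure in $\sigma>1/8$. On $\Omega$ we have $|U|\le q^{-\delta}$ and $|t|^8\le q^{-1-\delta}$ for some $\delta>0$. If $I$ is large enough, Lemma~\ref{lem:E} therefore gives
\[
\E_v(s)\exp\Big(-\sum_{i\le I}\sum_{j\le7}\gamma_{ij}U^it^j\Big)=1+O(q^{-1-\delta})\qquad(s\in\Omega).
\]
Together with \eqref{H}, this shows that
\[
\zeta_\Gamma(s)=M(s)\exp\Big(\sum_{\ee,\iota}\sum_{i\le I}\sum_{j\le7}\gamma_{ij}^{\ee,\iota}(s)P_{\ee,\iota}(w_{ij}(s))\Big)
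\]
with $M\not\equiv0$ meromorphic on $\Omega$. Consequently $\zeta_\Gamma$ continues along all paths in $\sigma>1/8$ that avoid a closed discrete set. Moreover, near any point $s_0$ of this half-plane every branch is a non-zero meromorphic function times $(s-s_0)^{E_{s_0}(s)}$, where
\begin{equation}\label{exponent}
E_{s_0}(s)=\sum_{\ee,\iota}\sum_{i\ge0}\sum_{j\le7}R_{\ee,\iota}(w_{ij}(s_0))\,\gamma^{\ee,\iota}_{ij}(s).
\end{equation}
The sum is finite, since only terms with $\Re w_{ij}(s_0)\le1$ contribute. A loop around $s_0$ multiplies the function by $\exp(2\pi iE_{s_0}(s))$. So if $E_{s_0}$ is not constant, then $s_0$ is a branch point of infinite order on every branch. We take $\mathcal B$ to be the set of points at which $E_{s_0}$ is not a constant integer.

If $\Re s_0>1/3$, only $(i,j)=(0,2)$ contributes to \eqref{exponent}, and \eqref{moebius} gives
\[
E_{s_0}(s)=-(1+s)\ord_{w=2s_0}L(w,\chi).
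\]
At $s_0=1/3$ the pair $(0,3)$ contributes as well, and we get
\[
E_{1/3}(s)=-(1+s)\ord_{w=2/3}L(w,\chi)-\tfrac12(s^2+3s)-\delta_3(3^{2+s}-1),
\]
where $\delta_3$ is the Dirichlet density of the places with $\iota=3$. This is never constant. Part (b) follows.

\subsection{The natural boundary}\label{sec:nb}
If $k$ is a number field, let $\rho$ be a non-real zero of $\zeta_k$ with $\Re\rho\ge1/2$. If $k$ is a function field, let $\rho$ be a pole of $\zeta_k$ with $\Re\rho=1$. In both cases $\Im\rho$ can be taken arbitrarily large and of either sign.

The $L$-functions in \eqref{moebius} have no zeros in $\Re w\ge1$, and over number fields they have no non-real poles. So the terms with $l\ge2$ are regular at $\rho$, and
\begin{equation}\label{nonzero}
R_{1,3}(\rho)+R_{-1,3}(\rho)=\tfrac12\ord_{w=\rho}\big(\zeta_k(w)L(w,\chi\psi)\big)\ne0.
\end{equation}

\begin{lemma}\label{lem:branch}
If $n\ge9$ and $s_0=\frac18+\frac{\rho}{8n}$, then $E_{s_0}$ is not constant.
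\end{lemma}

\begin{proof}
In this proof $\xi$ denotes $3^{2+s}-1$. The functions $s$ and $\xi$ are algebraically independent over $\C$, so we may regard $E_{s_0}$ as an element of the polynomial ring $\C[s,\xi]$. The places with $\iota=1$ contribute only elements of $\C[s]$.

Let $l\in\{n,n+1\}$. The coefficient of $\xi^l$ involves only terms with $i\ge n-2$. If moreover $j\ge5$, then
\[
\Re w_{ij}(s_0)\ge\frac{i\,\Re\rho}n+\frac j8\ge\frac{n-2}{2n}+\frac58>1,
\]
and the term vanishes. By \eqref{gamma}, the coefficient of $\xi^l$ is therefore
\[
s^{2l}\Big(\lambda_{l0}+\lambda_{l2}(1+s)+\lambda_{l3}\frac{s^2+3s}2+\lambda_{l4}(1+s)^2\Big)+\lambda_{l-1,3}\,s^{2l-2}
\]
for certain constants $\lambda_{ij}$.

Suppose that both coefficients vanish. Their lowest terms in $s$ give $\lambda_{n-1,3}=\lambda_{n3}=0$. Taking $l=n$ and $s=-1$, we then get $\lambda_{n0}=0$. But $w_{n0}(s_0)=\rho$, so $\lambda_{n0}$ is $(-1)^{n-1}/n$ times the number \eqref{nonzero}, a contradiction.
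\end{proof}

Given a real $\tau\neq0$, let $\Im\rho/\tau\to+\infty$ and take $n=\lfloor\Im\rho/(8\tau)\rfloor$. The branch points of Lemma~\ref{lem:branch} then converge to $1/8+i\tau$. So they accumulate at every point of the line $\sigma=1/8$, which proves part (c).

\subsection{The remaining Euler factors}\label{sec:exc}
It remains to prove Proposition~\ref{prop:exc}. We shall show that the contribution of the characters of level $m$ satisfies a linear recurrence in $m$. The tools are Clifford theory and the orbit method, as in \cite{JZ}, and the construction of characters from Heisenberg groups, which goes back to Howe \cite{Ho}. A reduction to the centraliser of an irregular element was used for $\mathsf{GL}_3(\Gri_v)$ and $\mathsf{GU}_3(\Gri_v)$ in \cite[Thm.~E]{OPS}.

\subsubsection*{Notation}
Fix $v\in\Sigma$. Put $F=k_v$ and $G=G_v$, let $\fo$ be the valuation ring and $\pi$ a uniformiser, and keep the notation $a=q^{1-2s}$, $b=q^{2-3s}$. We have
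\[
\bH(F)=\{g\in A: g^*g=1,\ \Nrd g=1\}
\]
for an Azumaya algebra $A$ of degree $3$ over a quadratic \'etale $F$-algebra $F'$, with a unitary involution $*$. The Lie algebra $\fg$ consists of the skew elements of reduced trace zero. It carries the non-degenerate $F$-valued form $\langle X,u\rangle=\Trd(Xu)$.

Choose a $*$-stable order $\mathcal A\subset A$ containing $G$ and the integers of $F'$, and let $\|\cdot\|$ be the norm with unit ball $\mathcal A$. Put
\begin{gather*}
\fg_r=\fg\cap\pi^r\mathcal A,\qquad G_r=\bH(F)\cap(1+\pi^r\mathcal A),\\
\Lambda_r=\{X\in\fg:\langle X,\fg_r\rangle\subset\fo\}=\pi^{-r}\Lambda_0 .
\end{gather*}
Fix a character $\be$ of $F$ that is trivial on $\fo$ but not on $\pi^{-1}\fo$. It identifies $\Lambda_m/\Lambda_r$ with the dual of $\fg_r/\fg_m$.

Shrinking $N_v$, we may assume that $N_v=G_{m_0}$. Let $\tilde G\to G$ be any surjection of profinite groups with finite kernel, such that a normal subgroup of $\tilde G$ maps isomorphically onto $G_{m_0}$. We identify these two groups. Implied constants and the meaning of ``large'' will depend on $G$, $\mathcal A$ and $m_0$, but not on $\tilde G$.

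A unit of $\mathcal A$ that nearly satisfies the equations of $\bH$ can be moved into $\bH(F)$ by applying successively
\begin{equation}\label{correct}
g\mapsto g(g^*g)^{-1/2},\qquad g\mapsto g\,(\Nrd g)^{-1/3}.
\end{equation}
In characteristic $0$ let $\exp$ be the usual exponential. In characteristic $p\ge5$ define $\exp u$ by applying \eqref{correct} to $\sum_{i\le4}u^i/i!$. For large $r$, the map $\exp\colon\fg_r\to G_r$ is a $G$-equivariant bijective isometry that respects centralisers. It satisfies the Campbell--Hausdorff formula, in characteristic $p$ modulo $\fg_{5r}$, where it is the Lazard correspondence in class at most $4$.

Let $r$ be large and $r<m\le5r$. By the orbit method, each irreducible character $\vartheta$ of $\tilde G/G_m$ determines a $G$-orbit $\Omega\subset\Lambda_m/\Lambda_r$ with
\begin{equation}\label{kir}
\vartheta(\exp u)=\frac{\vartheta(1)}{|\Omega|}\sum_{X\in\Omega}\be(\langle X,u\rangle)\qquad(u\in\fg_r).
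\end{equation}
In characteristic $p$ this follows from Kirillov's character formula for $p$-groups of class less than $p$ \cite[Thm.~2.6]{BS}. In characteristic $0$ it follows from the formula for a fixed uniform normal subgroup of $G_{m_0}$ \cite[Thm.~2.12]{JZ}. (If $p=2$, that formula holds on the subgroup of squares, which contains $G_r$.) For $X\in\Omega$ put
\[
f_r(X)=|\Omega|^{-1}\sum_{\vartheta}\vartheta(1)^{-s},
\]
the sum being over the characters with orbit $\Omega$.

\subsubsection*{The irregular locus}
For $0\neq X\in\fg$, let $T$ be its centraliser in $G$ and $\tilde T$ the preimage of $T$ in $\tilde G$. Let $\ft$ be its centraliser in $\fg$, and put $T_r=T\cap G_r$ and $\ft_r=\ft\cap\fg_r$. Either $X$ is \emph{regular}, so that $\dim\ft=2$ and $T$ is abelian, or $\dim\ft=4$. The elements of the second kind form a smooth cone $\Y$ of dimension $5$, possibly without $F$-points. They are the elements $M-\frac13\Trd M$ with $M\in A$ skew and of rank one.

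The alternating form $B_X(u,w)=\langle X,[u,w]\rangle$ has kernel $\ft$. So there is an orthogonal decomposition $\fg_0=\ft_0\oplus\bigoplus_jW_j$, where $W_j$ has a basis $e_j,e_j'$ with $B_X(e_j,e'_j)=\pi^{-m_j}$. There are three summands $W_j$ if $X$ is regular, and two otherwise. Put $\delta(X)=\min_jq^{m_j}$. We claim that
\begin{equation}\label{delta}
\delta(X)\gg\begin{cases}\|X\|,&X\in\Y,\\ \dist(X,\Y\cup\{0\}),&X\text{ regular}.\end{cases}
\end{equation}

By homogeneity we may assume $\|X\|=1$. The first bound follows by compactness, as $B_X$ has constant rank on $\Y$. For the second, consider the map $X\mapsto B_X\wedge B_X\wedge B_X$, which vanishes exactly on $\Y\cup\{0\}$. Its differential at $Y\in\Y$ kills $X'$ if and only if $B_{X'}$ vanishes on the centraliser $\ft$ of $Y$, that is, $X'\perp[\ft,\ft]$. Over $\bar F$ the algebra $[\ft,\ft]$ is $\mathfrak{sl}_2$ or a Heisenberg algebra, so it has dimension $3$. The kernel of the differential thus has dimension $5$ and is the tangent space of $\Y$. By compactness,
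\[
q^{m_1+m_2+m_3}\asymp\|B_X\wedge B_X\wedge B_X\|\gg\dist(X,\Y\cup\{0\}).
\]
Since each $q^{m_j}\ll1$, this proves \eqref{delta}.

\begin{lemma}\label{lem:red}
Let $m$ be large and $r\ge0.21m$. Suppose that $0\neq X\in\Lambda_m$ and $\delta(X)\ge q^{2r+m/100}$. Put $n_X=\prod_jq^{m_j-2r}$. Then
\[
f_r(X)=[G:TG_r]^{-1-s}\,n_X^{-2-s}\sum_\varrho(\dim\varrho)^{-s},
\]
where $\varrho$ runs over the irreducible projective representations of $\tilde T/T_r$ with a certain cocycle. The class of this cocycle is trivial if $X$ is regular. In all cases it is the same for $X$ and $\pi^{-2}X$, provided that both satisfy the hypotheses for the same $r$.
\end{lemma}

\begin{proof}
We have $2r+m/100\le m_j\le m$. Define $T$-stable Lie rings $\fr\subset\fl\subset\fm\subset\fg_r$ by
\begin{gather*}
\fr=\ft_r\oplus\bigoplus_j\pi^{m_j-r}W_j,\qquad
\fl=\ft_r\oplus\bigoplus_j2\pi^{\lceil m_j/2\rceil}W_j,\\
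\fm=\ft_r\oplus\bigoplus_j\tfrac12\pi^{\lfloor m_j/2\rfloor}W_j .
\end{gather*}
Here $\fr$ and $\fm$ are the annihilators in $\fg_r$ of $\fg_r$ and of $\fl$ under $\be\circ B_X$. We have $\fg_m\subset2\fl$, $[\fg_r:\fr]=n_X^2$ and $[\fg_r:\fl]=[\fm:\fr]$.

To check that these lattices are $T$-stable Lie rings, put
\[
\fa_i=\{u\in\fg_0:B_X(u,\fg_0)\subset\pi^{-i}\fo\}.
\]
These lattices increase with $i$, are $T$-stable, and are Lie rings by the Jacobi identity. We have $\fr=\pi^r\fa_{2r}$ and
\[
\fl_0:=\sum_{i\ge r}\pi^i\fa_{2i}=\ft_r\oplus\bigoplus_j\pi^{\lceil m_j/2\rceil}W_j .
\]
The first expression for $\fl_0$ shows that $[\fl_0,\fl_0]\subset\pi^r\fl_0$. As $\fl=\ft_r+2\fl_0$ and $\fm\subset(2\pi)^{-1}\fl_0$, we conclude that
\begin{equation}\label{bracket}
[\fm,\fm]\subset\pi^{r-O(1)}\fl.
\end{equation}

\emph{Step 1: the stabiliser.} Suppose that $g\in G$ fixes $X+\Lambda_r$, so that $\|[X,g]\|\ll q^r$. The non-zero elementary divisors of $\operatorname{ad}X\colon\fg_0\to\Lambda_0$ are the $\pi^{-m_j}$, and $A=F'\oplus(F'\otimes\fg)$. Hence $g$ lies within
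\[
O(q^r/\delta(X))=O(q^{-r-m/100})
\]
of an element of $A$ commuting with $X$. Applying \eqref{correct} to that element, we see that $g\in TG_r$. The stabiliser of $X+\Lambda_r$ in $G_r$ is $\exp\fr$, as usual. So the full stabiliser is $T\exp\fr$, and the orbit $\Omega$ has $[G:TG_r]\,n_X^2$ elements.

\emph{Step 2: a Heisenberg representation.} Let $\mathsf U$ be the Heisenberg representation of the symplectic space $(\fg/\ft,B_X)$, so that
\[
\mathsf U(u)\mathsf U(w)=\be(\tfrac12B_X(u,w))\mathsf U(u+w);
\]
see \cite[Ch.~2]{MVW}. The space $V$ of vectors fixed by $\mathsf U(\fl)$ has dimension $[\fm:\fl]^{1/2}$ and is irreducible under $\mathsf U(\fm)$. For $u,w\in\fm$, \eqref{bracket} gives
\[
\exp u\exp w=\exp(u+w+\tfrac12[u,w]+w')
\]
with $\langle X,w'\rangle\in\fo$ and $\frac12[u,w]+w'\in2\fl$. It follows that
\[
\eta(\exp u)=\be(\langle X,u\rangle)\,\mathsf U(u)|_V
\]
is an irreducible representation of $\exp\fm$. The subgroup $\exp\fl$ acts by the character $\lambda(\exp u)=\be(\langle X,u\rangle)$. By its dimension, $\eta$ is the only irreducible representation containing $\lambda$.

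\emph{Step 3: induction.} There are $[\fg_r:\fl]$ classes modulo $\Lambda_r$ that define the same character of $\fl$ as $X$. The group $\exp\fm$ permutes them, and the orbit of $X$ has $[\fm:\fr]=[\fg_r:\fl]$ elements. So they form a single orbit. By \eqref{kir}, the characters with orbit $\Omega$ are thus exactly those containing $\lambda$.

If $g\in\tilde G$ intertwines $\lambda$, then some class agrees with $X$ on $\fl$ and with $gXg^{-1}$ on $g\fl g^{-1}$. By the transitivity just shown and Step 1, $g$ lies in $J=\tilde T\exp\fm$. This group normalises $\lambda$. By Mackey's theorem, induction is a bijection from the irreducible representations of $J$ containing $\eta$ to the characters with orbit $\Omega$. Note that $[\tilde G:J]\dim V=[G:TG_r]\,n_X$.

\emph{Step 4: extension.} The character $\lambda|_{T_r}$ extends to a character $\hat\lambda$ of $T$. This is clear if $T$ is abelian. Otherwise write $X=M-\frac13\Trd M$ with $M$ of rank one. The equation $hM=\mu(h)M$ defines a homomorphism $\mu$ from the centraliser of $X$ in $A$ to $F'$, and $\langle X,u\rangle=\mu(u)\Trd M$ for $u\in\ft$. If $u\in\ft_r$ and $\mu(\exp u)=1$, then $\mu(u)\ll q^{-5r}$, and so $\langle X,u\rangle\in\fo$. Thus $\lambda|_{T_r}$ factors through $\mu(T_r)$, and it extends to the abelian group $\mu(T)$.

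The Weil representation provides operators $\omega(h)$ on $V$, for $h\in T$, with
\[
\omega(h)\mathsf U(u)\omega(h)^{-1}=\mathsf U(huh^{-1})\qquad(u\in\fm).
\]
By \eqref{bracket}, $T_r$ acts trivially on $\fm/2\fl$ and hence by scalars on $V$. So we can normalise $\omega$ to be a projective representation of $T/T_r$. Then $h\exp u\mapsto\hat\lambda(h)\omega(h)\eta(\exp u)$ is a projective extension of $\eta$ to $J$, with the same cocycle as $\omega$. Clifford theory, with Steps 1 and 3, gives the stated formula, the cocycle of $\varrho$ being inverse to that of $\omega$.

Commuting elements of a symplectic group have commuting lifts in the metaplectic group \cite[Ch.~2, Lemme~II.5]{MVW}. So for regular $X$ the operators $\omega(h)$ have a common eigenvector, and the cocycle is a coboundary. Finally, multiplication by $\pi$ is a $T$-equivariant isometry from $(\fg/\ft,B_X)$ to $(\fg/\ft,B_{\pi^{-2}X})$ that matches the images of the two lattices $\fl$. Hence $X$ and $\pi^{-2}X$ give the same $\omega$.
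\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Let $z_m=\sum\vartheta(1)^{-s}$, summed over the irreducible characters of $\tilde G$ of \emph{level} $m$, that is, trivial on $G_m$ but not on $G_{m-1}$. Then $z_m$ is the sum of $f_r(X)$ over $X\in(\Lambda_m\setminus\Lambda_{m-1})/\Lambda_r$. Write
\[
z_m=z^{\rm irr}(m,r)+z^{\rm reg}(m,r),
\]
where the first term comes from the classes that meet $\Y$. We claim that, for large $m$,
\begin{align}
z^{\rm reg}(m+1,r+1)&=b\,z^{\rm reg}(m,r)&&(0.46m\le r<m),\label{reg}\\
z^{\rm irr}(m+2,r)&=a^2z^{\rm irr}(m,r)&&(0.46m\le r\le0.48m).\label{irr}
\end{align}

For \eqref{reg}, put $r'=\lfloor0.22m\rfloor$. By \eqref{kir}, $z^{\rm reg}(m,r)$ is the sum of $f_{r'}$ over the classes modulo $\Lambda_{r'}$ in the set $\Lambda_m\setminus(\Lambda_{m-1}\cup(\Y+\Lambda_r))$. By \eqref{delta}, Lemma~\ref{lem:red} applies to all elements of this set with $r'$ in place of $r$. It gives
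\[
f_{r'}(\pi^{-1}X)=q^{-6-3s}f_{r'}(X).
\]
Multiplication by $\pi^{-1}$ maps this set onto the corresponding set for $(m+1,r+1)$, and it maps each class onto a union of $q^8$ classes. This proves \eqref{reg}.

For \eqref{irr}, let $Y\in\Y\cap(\Lambda_m\setminus\Lambda_{m-1})$. By \eqref{delta} and Lemma~\ref{lem:red},
\[
f_r(\pi^{-2}Y)=q^{-8-4s}f_r(Y).
\]
As $\Y$ is a smooth cone of dimension $5$ and $m-r$ is large, Hensel's lemma shows that $\pi^{-2}(Y+\Lambda_r)$ contains exactly $q^{10}$ classes modulo $\Lambda_r$ that meet $\Y$. This proves \eqref{irr}.

Now take $r=\lfloor0.47m\rfloor$. By \eqref{reg},
\[
z_{m+1}-bz_m=z^{\rm irr}(m+1,r+1)-b\,z^{\rm irr}(m,r),
\]
and the same holds with $m+2$ in place of $m$ and the same $r$. So \eqref{irr} yields
\begin{equation}\label{rec}
z_{m+3}-bz_{m+2}=a^2(z_{m+1}-bz_m)
\end{equation}
for all $m$ beyond a bound independent of $\tilde G$.

Sort the irreducible characters of $\Delta$ by their levels $\mathbf m=(m_v)_{v\in\Sigma}$, assigning the level $m_0$ to those trivial on $N_v$. Let $z_{\mathbf m}$ be the corresponding Dirichlet polynomial. Apply \eqref{rec} to the quotients of $\Delta$ by products of congruence subgroups at the places other than $v$, and take differences. This shows that $z_{\mathbf m}$ satisfies \eqref{rec} in each variable $m_v$, beyond a bound independent of the other variables. Hence
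\[
\prod_{v\in\Sigma}(1-q_v^{2-4s}X_v^2)(1-q_v^{2-3s}X_v)\sum_{\mathbf m}z_{\mathbf m}\prod_{v\in\Sigma}X_v^{m_v}
\]
is a polynomial in the indeterminates $X_v$. For $\sigma>2/3$ we may put all $X_v=1$, and we obtain the stated formula for $\zeta_\Delta$.

Finally let $2/3<s\le1$, and take $\tilde G=G$. Fix $j$ so large that $\Y+\Lambda_{-j}$ does not contain $\Lambda_0\setminus\Lambda_{-1}$. For large $m$, \eqref{reg} gives $z_m\ge z^{\rm reg}(m,m-j)\gg b^m$. So $\zeta_{G_v}(s)\gg(s-2/3)^{-1}$. The groups $\Delta$ and $\prod_{v\in\Sigma}G_v$ share a subgroup of finite index, so their zeta functions have the same order of magnitude by Frobenius reciprocity. Therefore $\zeta_\Delta(s)\gg(s-2/3)^{-|\Sigma|}$, which means that $D(2/3)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

We need a version of Lemma~\ref{lem:E} that is uniform in $s$. Let $1/2\le\sigma\le2$ and $\tau\ge|s|+2$. The coefficients in \eqref{E} are holomorphic functions of $x$ in the disc $|x|\le1/\tau$, where they are bounded by an absolute constant. The three differences in \eqref{exact} are even $O(1/\tau)$ there.

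Let $q\ge\tau$. By the Schwarz lemma, \eqref{low} and \eqref{high}, these three differences are $O(\tau^3x^4)$. Likewise $A_0-1\ll\tau x$, and both $B_0-1-c_3x^2$ and $1-A_0-B_0+C_0$ are $O(\tau^3x^3)$. Since $|a|\le1$ and $|b|\le q$, we obtain
\begin{equation}\label{unif}
\E_v(s)=1+\tfrac12s^2q^{-3s}+O(\tau q^{-2\sigma}+\tau^3q^{-1-3\sigma})\qquad(q\ge\tau).
\end{equation}

Now let $\tau=|\Im s|+\tau_0$ with a large constant $\tau_0$, and let $2/3-1/\log\tau\le\sigma\le2$. For $q<\tau$ we have $a,b\ll1$, and so $\E_v(s)\ll1$. There are $O(\tau/\log\tau)$ such places. By \eqref{unif},
\[
\sum_{q_v\ge\tau}|\E_v(s)-1|\ll\tau/\log\tau.
\]
Hence $H(s)\ll\exp(O(\tau/\log\tau))$. The other factors in Theorem~\ref{thm1}(a) have polynomial growth away from their poles.

Write $\mathcal G$ for Euler's gamma function. Then
\[
\Phi(N):=\sum_{n\ge1}r_n(\Gamma)e^{-n/N}=\int_{(2)}\zeta_\Gamma(s)\mathcal G(s)N^s\frac{ds}{2\pi i}.
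\]
By Stirling's formula we may move the contour to the curve $\sigma=2/3-1/\log\tau$. The poles at $1$ and $2/3$ give the main terms. The remaining integral is
\[
\ll N^{2/3}\int_0^\infty\exp\Big(-\frac{\log N}{\log(u+\tau_0)}-u\Big)du\ll N^{2/3}\exp\Big(-\frac{c\log N}{\log\log N}\Big),
\]
as one sees by splitting it at $u=\log N$.

Suppose now that the error term is $O(N^\theta)$ with $\theta<2/3$, and fix numbers
\[
\max(\theta,1/2)<\sigma_1<\sigma_2<2/3.
\]
The formula $\zeta_\Gamma(s)\mathcal G(s)=\int_0^\infty\Phi(N)N^{-s-1}dN$ shows that $\zeta_\Gamma\mathcal G$ is bounded in $\sigma_1\le\sigma\le C$, $|\Im s|\ge1$, for every $C$. So $\log|\zeta_\Gamma(s)|\le O(|\Im s|)$ there. Choose $\sigma_3$ so large that $|\zeta_\Gamma|\ge1/2$ on the line $\sigma=\sigma_3$. Jensen's formula on the disc with centre $\sigma_3+iT$ and radius $\sigma_3-\sigma_1$ shows that $\zeta_\Gamma$ has $O(T)$ zeros within a small fixed distance of $\sigma_2+iT$.

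On the other hand, put $q_0=T^{2/(3\sigma_2)}$, and let $v$ be generic with $q_0\le q\le2q_0$. As $T\to\infty$, \eqref{unif} gives, uniformly for $|z|\le2$,
\[
\E_v\Big(\sigma_2+iT+\frac z{\log q}\Big)=1+\omega_ve^{-3z}+o(1),\qquad\omega_v=-\tfrac12T^2q^{-3\sigma_2-3iT}.
\]
Since $1/8\le|\omega_v|\le1/2$, Rouch\'e's theorem provides a zero with $|z|\le2$. All factors of $\zeta_\Gamma$ are holomorphic near $\sigma_2+iT$. So $\zeta_\Gamma$ has $\gg q_0/\log q_0$ zeros there, counted with multiplicity. As $2/(3\sigma_2)>1$, this is a contradiction. \qed

\section{Groups of type $\mathsf{A}_1$ -- proof of Theorem~\ref{thm3}}

By \cite[Prop.~1.3]{LL} we have $\zeta_\Gamma(s)=\zeta(s)^d\prod_{v\notin S}\zeta_{\SL_2(\Gri_v)}(s)$. Keep $x=q^{-1}$ and $t=q^{-s}$, but now put $\kappa=2^{2+s}$ and $\xi=\kappa-1$. The formula of \cite[Thm.~7.5]{JZ} can be written as
\[
\zeta_{\SL_2(\Gri_v)}(s)=1+\alpha_0\,qt+\frac{\alpha_1\,q^2t^2}{1-qt},
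\]
where
\begin{align*}
\alpha_0&=x+\tfrac12(1-3x+\kappa x)(1+x)^{-s}+\tfrac12(1-x+\kappa x)(1-x)^{-s},\\
\alpha_1&=\kappa x(1-x^2)^{-s}+\tfrac12(1-x)^2(1+x)^{-s}+\tfrac12(1-x^2)(1-x)^{-s}.
\end{align*}
We find $\alpha_0=1+\xi x+O(x^2)$ and $\alpha_1-\alpha_0=O(x^3)$. Therefore, locally uniformly in $\sigma>0$,
\[
(1-q^{1-s})\zeta_{\SL_2(\Gri_v)}(s)=1+\xi q^{-s}+O(q^{-1-\sigma}).
\]
The argument of Section~\ref{sec:cont} now gives the multivalued continuation to $\sigma>0$, with the exponents
\[
E_{s_0}(s)=\sum_{n\ge1}\frac{(-1)^{n-1}}nR(ns_0)\,\xi^n .
\]
Here $R(w)$ is the residue at $w$ of the derivative of $\sum_{v\notin S}q_v^{-w}$, and the sum is finite. This polynomial in $\xi$ is non-constant as soon as one of the numbers $R(ns_0)$ is non-zero. For $\rho$ as in Section~\ref{sec:nb} we have $R(\rho)=\ord_{w=\rho}\zeta_k(w)\neq0$. So all the points $\rho/n$ are branch points of infinite order, and they accumulate at every point of the line $\sigma=0$. \qed

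\end{document}
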